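\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HG}{\mathcal{H}}
\newcommand{\RF}{\mathcal{R}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\hw}{\mathit{hw}}
\newcommand{\ghw}{\mathit{ghw}}
\newcommand{\mw}{\mathit{mw}}

\begin{document}

\title{Tree Projections and Hypergraph Games:\\ Duality and the Exact Price of Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Greco and Scarcello proved that a pair of hypergraphs has a tree projection exactly when the Captain wins the Robber and Captain game, and that she can then win monotonically. Their game has two special features: cops may stand only on the frontier of the Robber's territory, and a squad may be used in part.

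This paper strengthens their theorem in three ways. First, it is completed to a duality theorem: the Captain loses if, and only if, there is a bramble-like obstruction, called a refuge. Second, if she wins while leaving the frontier at most $t$ times per play, then there is a tree projection whose hyperedges are covered by $t+1$ squads, and $t+1$ is optimal. Third, when squads are unions of $k$ hyperedges, both features can be given up: any winning strategy yields a monotone one that uses $3k-1$ whole hyperedges, and $3k-1$ is optimal for every $k\geq 2$. In particular, the largest hypertree width of a hypergraph of generalized hypertree width $k\geq2$ is exactly $3k-1$.
\end{abstract}

\section{Introduction}

\subsection{Games for Tree Projections and Open Questions}

Structural decomposition methods solve a hard instance by covering its hypergraph with an acyclic one whose hyperedges are cheap to evaluate. \emph{Tree projections}~\cite{GS84} express this idea in general form. One is given a hypergraph $\HG_1$ and a hypergraph $\HG_2$ of available resources, and looks for an acyclic hypergraph that covers $\HG_1$ and is covered by $\HG_2$. Treewidth and generalized hypertree width correspond to particular choices of $\HG_2$.

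Greco and Scarcello~\cite{GS12} characterized tree projections by a game. A Robber runs along $\HG_1$, and a Captain chases him with cops drawn from one hyperedge of $\HG_2$, a \emph{squad}, at a time. She must obey the \emph{frontier rule}: her cops stand in the Robber's territory or next to it. Their main theorem says that a winning strategy, a monotone winning strategy and a tree projection exist under the same circumstances. It leaves three questions open.

\medskip
\noindent\textbf{(Q1) Is there an exact obstruction to tree projections?}
For treewidth, the theorem of Seymour and Thomas~\cite{ST93} has a further part: the Robber wins exactly when there is a bramble of large order. Such dualities have been extended considerably by means of submodularity~\cite{AMNT09,LMT10,DO19}, but an arbitrary resource hypergraph offers no submodularity. For generalized hypertree width, brambles determine the width only up to a constant factor~\cite{AGG07}.

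\medskip
\noindent\textbf{(Q2) What is lost when the frontier rule is broken?}
Call a move that breaks the rule a \emph{second-line move}. Adler's examples~\cite{A04} show that such moves can help the Captain. The theorem of~\cite{GS12} gives no conclusion once a single one is allowed.

\medskip
\noindent\textbf{(Q3) What is the exact price of monotonicity when hyperedges cannot be split?}
Suppose that the squads are the unions of $k$ hyperedges of $\HG$. Then the Captain wins if, and only if, the generalized hypertree width $\ghw(\HG)$ is at most $k$. If we drop the frontier rule and forbid partial squads, we get the Robber and Marshals game~\cite{GLS03}. The number of Marshals needed to win it is the marshal width $\mw(\HG)$, and the number needed to win monotonically is the hypertree width $\hw(\HG)$. Adler~\cite{A04} separated the three parameters, and Adler, Gottlob and Grohe~\cite{AGG07} proved
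\[
\mw(\HG)\leq \ghw(\HG)\leq \hw(\HG)\leq 3\,\mw(\HG)+1 .
\]
To our knowledge, the optimal bound was not known for any width $k\geq2$. For generalized hypertree width $2$, the bound above is $7$, while the standard example has hypertree width $3$ (see~\cite{AGG07,LOPSG24}).

\subsection{Contributions}

We answer the three questions.

\begin{itemize}
\item[$\blacktriangleright$] We define \emph{refuges} and show that a pair of hypergraphs has a tree projection if, and only if, it has no refuge (Theorem~\ref{thm:duality}). The argument also gives a short new proof of the theorem of~\cite{GS12}.

\item[$\blacktriangleright$] We show that a winning strategy with at most $t$ second-line moves per play yields a tree projection w.r.t.\ unions of $t+1$ squads, and that $t$ squads do not suffice (Theorems~\ref{thm:second} and~\ref{thm:secondtight}). The case $t=0$ is the result of~\cite{GS12}.

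\item[$\blacktriangleright$] We show that if the Captain wins with unions of $k$ hyperedges, with any number of second-line moves, then $3k-1$ Marshals win monotonically (Theorem~\ref{thm:upper}). For every $k\geq2$ we construct a hypergraph with $\mw=\ghw=k$ and $\hw=3k-1$ (Theorem~\ref{thm:lower}). This construction is the main technical part of the paper. It also lets us determine all possible pairs $(\ghw,\hw)$.
\end{itemize}

\noindent\textbf{Organization.} Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:refuges} deals with refuges and second-line moves, and Section~\ref{sec:marshals} with Marshals. Section~\ref{sec:concl} collects some consequences.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Hypergraphs and Components.}
Hypergraphs are finite, and every node belongs to some hyperedge. We speak of \emph{nodes} of hypergraphs and of \emph{vertices} of trees. Connectivity always refers to the Gaifman graph $G$ of the hypergraph to be decomposed, in which two nodes are adjacent if they share a hyperedge. Its node set is $V$.

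Connected sets are non-empty. An \emph{$[M]$-component} is the node set of a connected component of $G-M$. The \emph{border} $\partial C$ of $C\subseteq V$ is the set of nodes outside $C$ with a neighbor in $C$, and the \emph{frontier} of $C$ is $\Fr(C)=C\cup\partial C$. Two sets \emph{touch} if they intersect or are joined by an edge. A \emph{bramble} is a family of pairwise touching connected sets. The hyperedges of $\HG^k$ are the unions of at most $k$ hyperedges of $\HG$.

\medskip
\noindent\textbf{Decompositions.}
A \emph{tree decomposition} of $G$ assigns a \emph{bag} $\chi(p)\subseteq V$ to each vertex $p$ of a tree, so that every edge lies in a bag and the bags containing any given node form a non-empty subtree. In a \emph{generalized hypertree decomposition} of width $k$, each bag is moreover covered by a set $\lambda(p)$ of at most $k$ hyperedges. In a \emph{hypertree decomposition}~\cite{GLS02} the tree is also rooted, and every node of $\bigcup\lambda(p)$ that occurs in a bag below $p$ belongs to $\chi(p)$. The minimum widths are $\ghw(\HG)$ and $\hw(\HG)$.

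\medskip
\noindent\textbf{Tree Projections.}
Given $(\HG_1,\HG_2)$, a \emph{position} is a subset of $V$ contained in a squad, that is, in a hyperedge of $\HG_2$. We use the following standard reformulation: the pair has a tree projection if, and only if, $G$ has a tree decomposition whose bags are positions. Thus $\ghw(\HG)\leq k$ if, and only if, $(\HG,\HG^k)$ has a tree projection.

\medskip
\noindent\textbf{Games.}
A \emph{configuration} is a pair $(M,C)$, where $M$ is a position and $C$ is an $[M]$-component. Initially $M=\emptyset$ and the Robber chooses $C$. In each round the Captain announces a position $M'$. The Robber's \emph{options} are the $[M']$-components inside the $[M\cap M']$-component that contains $C$. He picks one, and he is captured if there is none. A strategy is \emph{monotone} if all options are always contained in $C$.

The \emph{frontier rule} requires $M'\subseteq\Fr(C)$, and it is in force unless we allow second-line moves. The game of $K$ \emph{Marshals} on $\HG$ is played in the same way, but there is no frontier rule and each position must equal a union of at most $K$ hyperedges.

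\begin{proposition}[\cite{GLS03}]\label{prop:gls}
$\hw(\HG)\leq K$ if, and only if, $K$ Marshals have a monotone winning strategy on $\HG$.
\end{proposition}

We also use the usual way of playing along a decomposition.

\begin{fact}\label{fact:follow}
Let $(M,C)$ be a configuration. If $G[\Fr(C)]$ has a tree decomposition whose bags are positions, one of which contains $\partial C$, then the Captain wins monotonically from $(M,C)$.
\end{fact}

\begin{proof}
She first occupies that bag. Afterwards she always passes to the neighboring bag on the Robber's side and occupies its intersection with the current frontier. This position contains the current border, so the Robber is pushed towards a leaf and captured.
\end{proof}

\section{Refuges and Second-Line Moves}\label{sec:refuges}

\subsection{The Duality Theorem}

In a bramble, any two members touch. We require this only of members with nested borders.

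\begin{definition}
A \emph{refuge} for $(\HG_1,\HG_2)$ is a family $\RF$ of connected sets such that:
\begin{itemize}
\item[(R1)] for every position $M$, some $[M]$-component belongs to $\RF$;
\item[(R2)] if $C,D\in\RF$ and $\partial D\subseteq\partial C$, then $C$ and $D$ touch.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:stay}
Let $\RF$ be a refuge and let $(M,C)$ be a configuration with $C\in\RF$. Every move $M'\subseteq\Fr(C)$ leaves the Robber an option in $\RF$.
\end{lemma}

\begin{proof}
Let $S=M\cap M'$, so that $S\subseteq\partial C$. Take an $[S]$-component $E\in\RF$. Since $\partial E\subseteq S\subseteq\partial C$, the sets $E$ and $C$ touch, and hence $C\subseteq E$.

Now take an $[M']$-component $D\in\RF$, and suppose that $D\not\subseteq E$. Then $D$ lies in another $[S]$-component and does not touch $E$. As $\partial D\subseteq M'\subseteq\Fr(E)$, we get $\partial D\subseteq\partial E$, contrary to (R2). So $D$ is an option.
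\end{proof}

The next proof adapts the extremal argument that Mazoit~\cite{M13} gives for treewidth duality, following~\cite{AMNT09,LMT10}. There, decompositions are glued with the help of Menger's theorem. With nested borders this step is not needed.

\begin{lemma}\label{lem:exist}
For every $W\subseteq V$, at least one of the following holds:
\begin{enumerate}
\item $G[W]$ has a tree decomposition whose bags are positions;
\item there is a refuge all of whose members meet $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{partial decomposition} is a tree decomposition of some $G[U]$ whose bags are positions, and in which the border of each $[U]$-component lies in a bag. These components are its \emph{leftovers}. A family of connected sets is \emph{sufficient} if it contains all leftovers of some partial decomposition.

If the family of all connected sets disjoint from $W$ is sufficient, then $W\subseteq U$ for some partial decomposition, and (1) follows by restriction. Otherwise, extend this family to a maximal family $\mathcal S$ that is not sufficient. Let $\RF$ consist of the connected sets outside $\mathcal S$. All of them meet $W$. A position $M$, taken as a single bag, is a partial decomposition whose leftovers are the $[M]$-components. This gives (R1).

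Suppose that $C,D\in\RF$ do not touch and that $\partial D\subseteq\partial C$. By maximality, there is a partial decomposition $T_1$ of some $G[U_1]$ whose only leftover outside $\mathcal S$ is $C$. Likewise, there is one, $T_2$, of some $G[U_2]$ whose only leftover outside $\mathcal S$ is $D$. Both have a bag containing $\partial D$. Intersect all bags of $T_1$ with $\Fr(D)$, and join those two bags by an edge. Since $U_1\cap\Fr(D)$ and $U_2$ meet exactly in $\partial D$, the result is a tree decomposition of $G[U_2\cup(U_1\cap D)]$.

The remaining components are the leftovers of $T_2$ other than $D$, and the components of $G[D\setminus U_1]$. The latter are leftovers of $T_1$, because $\partial D\subseteq U_1$. They differ from $C$, and their borders lie in $\Fr(D)$ and hence still in bags. We have obtained a partial decomposition with all leftovers in $\mathcal S$, a contradiction. So (R2) holds.
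\end{proof}

The equivalence of the first three statements below is the theorem of~\cite{GS12}.

\begin{theorem}[Duality]\label{thm:duality}
For every pair $(\HG_1,\HG_2)$, the following are equivalent:
\begin{enumerate}
\item the pair has a tree projection;
\item the Captain has a monotone winning strategy;
\item the Captain has a winning strategy;
\item the pair has no refuge.
\end{enumerate}
\end{theorem}

\begin{proof}
Fact~\ref{fact:follow} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is trivial. If there is a refuge, the Robber can start in it by (R1) and stay in it by Lemma~\ref{lem:stay}. This gives $(3)\Rightarrow(4)$. Lemma~\ref{lem:exist} with $W=V$ gives $(4)\Rightarrow(1)$.
\end{proof}

\subsection{Breaking the Frontier Rule}

We next show that each second-line move costs at most one squad, and that it can cost that much.

\begin{theorem}\label{thm:second}
If the Captain wins on $(\HG_1,\HG_2)$ with at most $t$ second-line moves in every play, then $(\HG_1,\HG_2^{t+1})$ has a tree projection.
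\end{theorem}

\begin{proof}
Suppose not. The Robber will ensure that, after $j\leq t$ second-line moves, his component belongs to a refuge for $(\HG_1,\HG_2^{t+1-j})$. He can start in this way by Theorem~\ref{thm:duality}, and Lemma~\ref{lem:stay} takes care of the moves that obey the frontier rule.

Consider a second-line move $M'$ in a configuration $(M,C)$, where $C$ belongs to a refuge for $(\HG_1,\HG_2^{i+1})$ with $i\geq1$. Apply Lemma~\ref{lem:exist} to $(\HG_1,\HG_2^{i})$ and $W=C$. In the first outcome, add $\partial C\subseteq M$ to all bags. By Fact~\ref{fact:follow}, the Captain then wins from $(M,C)$ on $(\HG_1,\HG_2^{i+1})$, contrary to Lemma~\ref{lem:stay}. Hence $(\HG_1,\HG_2^{i})$ has a refuge whose members all meet $C$. It contains an $[M']$-component, which is an option because it meets $C$.
\end{proof}

\begin{theorem}\label{thm:secondtight}
For every $t\geq1$ there is a pair $(\HG_1,\HG_2)$ on which the Captain wins with at most $t$ second-line moves per play, while $(\HG_1,\HG_2^t)$ has no tree projection.
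\end{theorem}

\begin{proof}
We define connected graphs $G_t$ together with their squads. The graph $G_0$ is a single node, which is also its only squad. To obtain $G_{t+1}$, take two copies $A$ and $B$ of $G_t$. Give each node $v$ of $A$ two new neighbors, its \emph{satellites}, and let $P$ be the set of all of them. Define $Q$ in the same way for $B$, and join all of $P$ to all of $Q$. The squads of $G_{t+1}$ are:
\begin{itemize}
\item the set $P\cup Q$;
\item the sets $Q\cup X$, where $X$ is a squad of $A$, or a node of $A$ together with one of its satellites;
\item the sets $P\cup X$ defined symmetrically for $B$.
\end{itemize}

\noindent\textit{Property $P_1$: The Captain wins on $G_t$ with at most $t$ second-line moves.}

This is clear for $t=0$. On $G_{t+1}$ she occupies $P\cup Q$, and the Robber chooses $A$, say. She then simulates her strategy for $A$, playing $Q\cup X$ for each of its moves $X$. The first of these is a second-line move. Afterwards, as long as the Robber's component meets $A$, it consists of a component of the simulated game and its satellites, so its frontier contains $Q$. Hence only the second-line moves of the simulation break the rule. If he retreats to a satellite $p$ of an occupied node $v$, the move $Q\cup\{v,p\}$ obeys the rule and captures him. \hfill$\diamond$

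\medskip
\noindent\textit{Property $P_2$: Every tree decomposition of $G_t$ has a bag not covered by $t$ squads.}

This is again clear for $t=0$. In a tree decomposition of $G_{t+1}$, some bag contains $P$ or $Q$, since these sets are completely joined. Say it contains $P$, and take it as the root. By induction, some bag contains a set $X\subseteq A$ that is not covered by $t$ squads of $A$. Let $Z$ be the highest bag containing $X$. Either $Z$ is the root, or it is the highest bag containing some $v\in X$. In both cases $Z$ contains both satellites of some $v\in X$.

Suppose that $t+1$ squads cover $Z$. Each of them meets $A$ in a subset of a squad of $A$. To cover the satellites of $v$, either one of them misses $A$, or two of them meet $A$ in $\{v\}$ only. So $t$ squads of $A$ cover $X$, a contradiction. \hfill$\diamond$

\medskip
Take $\HG_1=G_t$, and let $\HG_2$ consist of its squads.
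\end{proof}

\begin{remark}\label{rem:bramble}
Suppose that every position avoids some member of a bramble. Then the Robber survives any number of second-line moves by always standing in an avoided member. Indeed, if $C$ avoids $M$ and $C'$ avoids $M'$, then $C\cup C'$ is connected and avoids $M\cap M'$. The pairs of Theorem~\ref{thm:secondtight} therefore have no such bramble, although they have refuges. So refuges cannot be replaced by brambles in Theorem~\ref{thm:duality}.
\end{remark}

\section{From the Captain to Monotone Marshals}\label{sec:marshals}

\subsection{The Upper Bound}

For pairs $(\HG,\HG^k)$, the loss does not grow with the number of second-line moves. The proof refines the separator argument of~\cite{AGG07}. Putting the Robber's component into the bramble guarantees progress without additional Marshals.

\begin{theorem}\label{thm:upper}
If the Captain wins on $(\HG,\HG^k)$, with any number of second-line moves, then $3k-1$ Marshals have a monotone winning strategy on $\HG$. In particular, $\hw(\HG)\leq3\,\mw(\HG)-1\leq3\,\ghw(\HG)-1$.
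\end{theorem}

\begin{proof}
The Marshals ensure that the border of the Robber's component $C$ is covered by a set $X$ of at most $2k-1$ of the hyperedges they hold. Initially $X=\emptyset$. The sets $e\cap\partial C$ with $e\in X$ are cliques. Call a connected set \emph{big} if it meets $e\cap\partial C$ for at least $k$ hyperedges $e\in X$. Two big sets meet a common clique, and every big set touches $C$. So $C$ and the big sets form a bramble. By Remark~\ref{rem:bramble}, there is a set $S$ of at most $k$ hyperedges whose union meets every member.

The Marshals move to $X\cup S$. The border $\partial C$ stays covered and $\bigcup S$ meets $C$, so every option $D$ is a proper subset of $C$. The $[\bigcup S]$-component $E$ containing $D$ is not big. Every node of $\partial D$ outside $\bigcup S$ lies in $E\cap\partial C$. Hence $\partial D$ is covered by $S$ and at most $k-1$ hyperedges of $X$, and the invariant is restored.

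The last statement follows from Proposition~\ref{prop:gls}, since a strategy for $k$ Marshals is a strategy for the Captain with second-line moves.
\end{proof}

\subsection{Pointer Systems}

For the lower bound, fix $k\geq2$ and put $K=3k-2$. We first reduce the task to a game on a tree. A vertex of the tree stands for a bag, and its slots stand for the hyperedges covering that bag. The target of a slot is a bag containing the whole hyperedge. If the target lies in the Robber's territory, monotonicity pins down a Marshal placed on that hyperedge.

\begin{definition}
A \emph{pointer system} is a tree $T$ in which every vertex owns $k$ \emph{slots}, each with a \emph{target} vertex. A slot is a \emph{loop} if its target is its owner, and a \emph{pointer} otherwise. Every vertex must own a loop. A subtree is \emph{closed} if it contains the targets of all slots owned by its vertices.
\end{definition}

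\begin{definition}[Pointer Game]
A \emph{state} consists of a set $M$ of at most $K$ \emph{occupied} slots and a set $B$ of \emph{blocked} vertices, such that:
\begin{itemize}
\item[(S1)] if a slot of a blocked vertex $t$ is not occupied, then the path from $t$ to its target contains a second blocked vertex;
\item[(S2)] if a subtree $X$ contains a blocked vertex, then for some vertex of $X$, all its slots with target in $X$ are occupied.
\end{itemize}
The Robber holds a component $R$ of $T-B$, his \emph{region}. Initially $M=B=\emptyset$. In a move, the Marshals choose a state $(M',B')$ such that:
\begin{itemize}
\item[(M1)] every component of $T-B'$ that meets $R$ is contained in $R$;
\item[(M2)] every pointer in $M$ with target in $R$ belongs to $M'$.
\end{itemize}
The Robber then picks a component of $T-B'$ inside $R$. He wins if he can do so forever.
\end{definition}

\begin{lemma}\label{lem:transfer}
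If the Robber wins on some pointer system, then there is a hypergraph $\HG$ with $\ghw(\HG)\leq k$ and $\hw(\HG)>K$.
\end{lemma}

\begin{proof}
We enlarge the system $T$ to a tree $T^*$. For each pointer $e$ of $T$, attach new leaves $y_0,\dots,y_K$ to its target, and redirect $e$ to $y_0$. These leaves form the \emph{ring} of $e$. Each $y_j$ owns $k-1$ loops and a pointer to $y_{j+1}$, with indices modulo $K+1$. Finally, for each vertex $t$ of $T^*$, add $2K+1$ \emph{spare} slots with target $t$ and no owner.

The nodes of $\HG$ are the pairs $(Y,F)$ such that $Y$ is a non-empty subtree of $T^*$, $F$ is a set of slots with targets in $Y$, and every vertex of $Y$ owns a slot in $F$. Each slot $e$ defines the hyperedge $\{(Y,F)\mid e\in F\}$.

Put $\chi(t)=\{(Y,F)\mid t\in Y\}$ for each vertex $t$ of $T^*$. Every hyperedge lies in the bag of its target, the bags containing $(Y,F)$ form the subtree $Y$, and $\chi(t)$ is covered by the $k$ slots of $t$. Hence $\ghw(\HG)\leq k$.

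Now let $K$ Marshals play monotonically on $\HG$, and view their position as a set $N$ of slots. Call a subtree $Y$ \emph{free} if each of its vertices owns a slot outside $N$ with target in $Y$. Call a vertex \emph{barred} if it lies in no free subtree. The union of two free subtrees that meet or are adjacent is free. So the components left after deleting the barred vertices are free, and we call them \emph{zones}. Note that
\begin{itemize}
\item[$(*)$] if a slot of a barred vertex $t$ is outside $N$, then the path from $t$ to its target contains a second barred vertex.
\end{itemize}
Indeed, otherwise $t$ would form a free subtree, either alone or with the zone containing the rest of the path. In particular, all loops of barred vertices are in $N$.

The Robber will always stand on a node $v_N(Z)=(Z,F)$, where $Z$ is a zone and $F$ consists of all slots outside $N$ with target in $Z$. This node is not covered by $N$.

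\medskip
\noindent\textit{Property $P_1$: Let the Marshals move from $N$ to $N'$, and let $Z'$ be a zone of $N'$ that meets $Z$. Then the Robber can move to $v_{N'}(Z')$, no slot of $N\setminus N'$ has its target in $Z'$, and $Z'\subseteq Z$.}

Some spare slot with target in $Z\cap Z'$ is outside $N\cup N'$. Its hyperedge contains both $v_N(Z)$ and $v_{N'}(Z')$, so the Robber can make the move. By monotonicity, $v_{N'}(Z')$ is not covered by $N$, which is the second assertion. It follows that $Z'$ is free for $N$, and so $Z'\subseteq Z$. \hfill$\diamond$

\medskip
We translate $N$ into a state on $T$. Let $B$ be the set of barred vertices of $T$. Let $M$ consist of the loops of $T$ in $N$, and of the pointers $e$ of $T$ whose ring contains the target of some slot of $N$. Then $|M|\leq K$. The components of $T-B$ are the non-empty intersections of zones with $T$, and we put $R=Z\cap T$.

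\medskip
\noindent\textit{Property $P_2$: The translation satisfies (S1), (S2), (M1) and (M2).}

If a pointer $e$ of $T$ is outside $M$, then neither $e$ nor a loop of its leaf $y_0$ is in $N$, and so $y_0$ is not barred. Thus $(*)$ gives (S1). Next, suppose that each vertex of a subtree $X$ of $T$ owns a slot outside $M$ with target in $X$. Adding to $X$ the leaves $y_0$ of the pointers among these slots gives a free subtree. This proves (S2). Condition (M1) follows from $P_1$.

For (M2), let $e\in M$ be a pointer whose target in $T$ lies in $R$. The unbarred leaves of its ring lie in $Z$. We claim that one of them is the target of a slot $g\in N$. This is clear if no leaf of the ring is barred. Otherwise, as $N$ cannot contain a loop of each of the $K+1$ leaves, some $y_j$ is barred while $y_{j+1}$ is not. By $(*)$, the pointer of $y_j$ is then in $N$, which proves the claim. By $P_1$, either $g\in N'$, or the target of $g$ becomes barred and has its loops in $N'$. In both cases $e\in M'$. \hfill$\diamond$

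\medskip
By $P_1$ and $P_2$, the Robber can follow his winning strategy for the pointer game, and he is never captured. Proposition~\ref{prop:gls} gives $\hw(\HG)>K$.
\end{proof}

\subsection{Ramps, Valleys and Gates}

The \emph{load} of a set of vertices is the number of occupied slots that they own. The rules have the following immediate consequences.
\begin{itemize}
\item[(F1)] All loops of a blocked vertex are occupied.
\item[(F2)] A closed subtree with a blocked vertex has load at least $k$. If the load is exactly $k$, then it has only one blocked vertex, and all slots of that vertex are occupied.
\item[(F3)] If a blocked vertex has a neighbor in $R$, then one of the two is blocked after the next move.
\end{itemize}

We use three gadgets. The first can be entered cheaply from one end only, and each further step along it pins down one more Marshal.

\begin{definition}
A \emph{ramp of degree $\kappa$}, where $2\leq\kappa\leq k$, is a path $x_0,\dots,x_{K+2}$ in which every vertex has $\kappa$ designated \emph{short} slots. We call $x_0$ the \emph{foot} and $x_{K+2}$ the \emph{top}. One short slot of $x_0$ points to $x_1$, and one short slot of each of $x_1,\dots,x_{K+1}$ points to the top. All other short slots are loops.

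The ramp is \emph{clear} if it has no blocked vertex. Otherwise its \emph{leader} is the blocked vertex $x_j$ nearest to the top. The ramp is \emph{intact} if it is clear, or if $j<K+2$ and the short pointers of $x_1,\dots,x_j$ are occupied.
\end{definition}

By (S1), all $\kappa$ short slots of a leader are occupied. The leader $x_j$ of an intact ramp has $j\leq K$.

\begin{lemma}\label{lem:ramp}
Let a ramp of degree $\kappa$ be intact, with its top in $R$. Suppose that after the next move it is clear, or both of the following hold:
\begin{itemize}
\item[(a)] at most $2\kappa-1$ of its short slots are occupied;
\item[(b)] if it was clear before the move, then its foot is blocked.
\end{itemize}
Then it is still intact.
\end{lemma}

\begin{proof}
We may assume that it has a leader $x_l$ after the move. Suppose first that it was clear. Then $x_0$ is blocked, so its $\kappa-1$ short loops are occupied, and so is its short pointer or a short loop of $x_1$. If $l\geq2$, the leader adds $\kappa$ further slots, contrary to (a). So $l\leq1$, and the ramp is intact.

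Now suppose that its leader was $x_j$. By (M2), the short pointer of $x_j$ and those of $x_1,\dots,x_{j-1}$ remain occupied. By (F3), $x_j$ or $x_{j+1}$ is blocked and has $\kappa-1$ occupied short loops. If $l\geq j+2$, these loops, the short pointer of $x_j$ and the short slots of $x_l$ again violate (a). So $l\in\{j,j+1\}$, and the ramp is intact.
\end{proof}

\begin{definition}
A \emph{valley} is a path formed by two ramps $P$ and $Q$ of degree $k$ with adjacent tops. Its removal must split $T$ into a \emph{near side}, attached to the foot of $P$, and a \emph{far side}, attached to the foot of $Q$. We require that the far side is closed, and that the near side has load at least $k-1$ whenever it contains a blocked vertex.
\end{definition}

\begin{lemma}\label{lem:valley}
Let a valley be contained in $R$. If the next move blocks a vertex of the far side, and also a vertex of the near side or the foot of $P$, then the Robber wins.
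\end{lemma}

\begin{proof}
He stays at the two tops. We show by induction that both ramps remain intact, and that there are blocked vertices on both sides of the edge between the tops.

Consider the given move or a later one. By hypothesis or by (F3), if $P$ was clear, then its foot or a vertex of the near side is now blocked. If $P$ was not clear, it is not clear now. The same holds for $Q$ and the far side. Hence $P$ and the near side have total load at least $k-1$, while $Q$ and the far side have total load at least $k$. So each ramp has load at most $2k-1$.

Moreover, $(k-1)+k+k>K$. Therefore $P$ and the near side cannot both contain blocked vertices, and neither can $Q$ and the far side. This gives condition (b) for both ramps, and Lemma~\ref{lem:ramp} applies.
\end{proof}

\begin{definition}
A \emph{gate} consists of a closed subtree $L$ and a path $a,b,b^+,\dots,c$ outside $L$, where $a$ is adjacent to $L$. The vertex $a$ owns a pointer to $b$, the vertex $b$ owns a pointer to $c$, and their other slots are loops. We write $L^+=L\cup\{a,b\}$.
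\end{definition}

\begin{lemma}\label{lem:gate}
Suppose that $L^+$ contains a blocked vertex and that the path from $b^+$ to $c$ lies in $R$. After the next move, one of the following holds:
\begin{itemize}
\item[(i)] $L^+$ contains a blocked vertex and has load at least $k$;
\item[(ii)] $b^+$ is blocked and the pointer of $b$ is occupied.
\end{itemize}
\end{lemma}

\begin{proof}
If $b$ was blocked, its pointer was occupied by (S1), and it remains so by (M2). By (F3), $b$ or $b^+$ is now blocked, which gives (i) or (ii).

If $a$ was blocked and $b$ was not, the pointer of $a$ remains occupied for the same reason. One of $a,b$ is now blocked and contributes $k-1$ loops, so (i) holds.

If neither was blocked, (F3) shows that $a$ or a vertex of $L$ is now blocked. In the first case, the loops of $a$ are occupied, and so is its pointer or a loop of $b$. In the second case we use (F2). Both cases give (i).
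\end{proof}

\subsection{The Lower Bound}

The first system below confronts the Marshals with a choice in each of $K+1$ consecutive blocks. Either they leave one Marshal pinned down, or they try to skip the block and let the Robber settle in it.

\begin{lemma}\label{lem:k3}
For $k\geq3$, there is a pointer system on which the Robber wins.
\end{lemma}

\begin{proof}
The tree $T$ is a path, read from left to right, and it is symmetric about its middle vertex $o$. Its right half consists of $K+1$ blocks followed by a last vertex $z$. The vertices $o$ and $z$ own only loops. Block $i$ is the sequence
\[
\overrightarrow{P_i}\quad \overleftarrow{Q_i}\quad a_i\quad b_i\quad \overrightarrow{C_i}\quad \overleftarrow{D_i},
\]
where each arrow denotes a ramp and points from its foot to its top. The ramps $P_i$ and $Q_i$ have degree $k$. The ramps $C_i$ and $D_i$ have degree $k-1\geq2$, and the remaining slot of each of their vertices is a \emph{long} pointer to $z$. The vertices $a_i$ and $b_i$ form a gate in which $L=P_i\cup Q_i$ and $c$ is the top of $C_i$.

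The parts of $T$ to the right of $Q_i$, of $C_i$ and of $D_i$ are closed. A blocked vertex either owns at least $k-1$ loops, or lies in a ramp of degree $k-1$, which then has load at least $k-1$. So $P_iQ_i$ is a valley whose far side is on the right.

\medskip
\noindent\textit{Property $P_1$: Suppose that the rightmost blocked vertex lies in $P_i\cup Q_i\cup\{a_i,b_i\}$ and that $z\in R$. If the next move blocks a vertex to the right of $D_i$, then the Robber wins.}

We omit the index $i$. The Robber stays at the adjacent tops of $C$ and $D$. We show that after the given move, and after each later one:
\begin{itemize}
\item $C$ and $D$ are intact, and some vertex to the right of $C$ is blocked;
\item either $C$ is clear and $L^+$ contains a blocked vertex, or $C$ is not clear and the pointer of $b$ is occupied.
\end{itemize}
Consider one of these moves. By hypothesis or by (F3), it blocks a vertex to the right of $C$. So the load to the right of $C$ is at least $k$.

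We first examine $C$. If it was clear, we apply Lemma~\ref{lem:gate}. In outcome (i), the load of $C$ is at most $K-2k=k-2$, so $C$ is still clear. In outcome (ii), the foot of $C$ is blocked and the pointer of $b$ is occupied. If $C$ was not clear, then it is still not clear by (F3), and the pointer of $b$ remains occupied by (M2). In the last two cases the load of $C$ is at most $K-k-1=2(k-1)-1$, so $C$ is intact by Lemma~\ref{lem:ramp}. In all three cases, the load to the left of $D$ is at least $k$.

Now suppose that $D$ is not clear after the move, so that its load is at least $k-1$. Then no vertex to the right of $D$ is blocked, since that would require $k$ further slots. In particular, this is not the given move, and if $D$ was clear, then its foot is blocked by (F3). The rightmost blocked vertex lies in $D$, so its long pointer is occupied by (S1). Hence at most $K-k-1=2(k-1)-1$ short slots of $D$ are occupied, and $D$ is intact by Lemma~\ref{lem:ramp}. \hfill$\diamond$

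\medskip
We can now describe the strategy. The Robber waits for the first state with a blocked vertex. By symmetry, we may assume that $o$ or a vertex to its left is blocked. If a vertex to the right of $D_1$ is also blocked, he wins by Lemma~\ref{lem:valley}. Otherwise he takes the region containing $z$.

While he is in this region, let $\alpha$ be the rightmost blocked vertex. By (F3), $\alpha$ never moves to the left. Let $i$ be the least index such that $\alpha$ is to the left of $C_i$. Suppose that a move blocks a vertex to the right of $D_i$. If $\alpha$ was to the left of $P_i$, the Robber wins by (F3) and Lemma~\ref{lem:valley}. Otherwise he wins by Property $P_1$. After any other move he stays with $z$.

Thus, unless the Robber has already won, $\alpha$ skips none of the sets $C_i\cup D_i$. Whenever $\alpha$ lies in one of them, its long pointer is occupied by (S1), and it stays occupied by (M2). As only $K$ slots can be occupied, $\alpha$ never reaches $C_{K+1}\cup D_{K+1}$. So the index $i$ always exists, and the Robber plays forever.
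\end{proof}

For $k=2$ there are no ramps of degree $k-1$. However, one pinned Marshal is then enough, and we obtain it from a branching.

\begin{lemma}\label{lem:k2}
For $k=2$, there is a pointer system on which the Robber wins.
\end{lemma}

\begin{proof}
Here $K=4$. The system is again symmetric about a vertex $o$ that owns only loops. Its right half is a path $a,b,n,y$, with $a$ adjacent to $o$, together with two \emph{arms} attached to $y$. Read away from $y$, arm $j\in\{1,2\}$ is the path
\[
s_j\quad \overrightarrow{P_j}\quad \overleftarrow{Q_j}\quad \overrightarrow{P'_j},
\]
where the three ramps have degree $2$. Let $z_j$ be the top of $P'_j$. Each of $a,b,n,y,s_1,s_2$ owns one loop and one pointer:
\[
a\to b,\qquad b\to y,\qquad n\to z_1,\qquad y\to z_2,\qquad s_1\to y,\qquad s_2\to y .
\]
Thus $P_jQ_j$ is a valley with far side $P'_j$. The vertices $a,b$ form a gate in which $L$ is the left half together with $o$, $b^+=n$ and $c=y$. The subtree $Y$ formed by $y$ and both arms is closed. So is the subtree $Y_2$ formed by $y$ and arm~$2$.

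\medskip
\noindent\textit{Property $P_1$: If arm $j$ lies in $R$, one of $n,y$ is blocked, and the one that points to $z_j$ has its pointer occupied, then the Robber wins.}

He stays with $z_j$, so that this pointer remains occupied. Let $\alpha$ be the last blocked vertex on the path from $o$ to $z_j$. By (F3), it never moves back. While $\alpha$ precedes $P_j$, any move that blocks a vertex of $P'_j$ lets him win by Lemma~\ref{lem:valley}.

Once $\alpha$ has reached $P_j$, the ramp $P'_j$ stays intact by Lemma~\ref{lem:ramp}. Indeed, its load is at most $3$. Moreover, if it ceases to be clear, then no vertex of $P_j\cup Q_j$ is blocked, because $2+2+1>4$. So its foot is blocked by (F3). \hfill$\diamond$

\medskip
\noindent\textit{Property $P_2$: Suppose that $y\in R$ and that an arm contains a blocked vertex. After the next move this arm has positive load. If $y$ is still unblocked, the arm contains a blocked vertex.}

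Apply (F3) to the blocked vertex of the arm nearest to $y$. This proves both assertions, unless that vertex is $s_j$ and $y$ becomes blocked. In this case the pointer of $s_j$ was occupied by (S1), and it remains so by (M2). \hfill$\diamond$

\medskip
By symmetry, we may assume that the first non-empty set of blocked vertices meets $L$. That state satisfies outcome (i) of Lemma~\ref{lem:gate}, by (F2). The Robber stays at $y$ until a move blocks $n$ or $y$. Up to then, only outcome (i) can occur. After that move, either $L^+$ has load at least $2$, or the pointer of $b$ and the loop of $n$ are occupied. Hence $Y$ has load at most $2$. There are three cases.

If $y$ is blocked, then by (F2) both its slots are occupied and the arms have load $0$. By Property $P_2$, arm~$2$ had no blocked vertex, so it lay in the old region. The Robber moves there and wins by Property $P_1$.

If $n$ is blocked and no vertex of $Y$ is, then the pointer of $n$ is occupied by (S1). He stays at $y$ and wins by Property $P_1$, applied to arm~$1$.

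Finally, suppose that $n$ and a vertex of an arm are blocked, but $y$ is not. Then $Y$ has load $2$, and the other two occupied slots must be the loop of $n$ and the pointer of $b$. By (S1), the blocked vertex of $Y$ lies in arm~$1$. The Robber stays at $y$. As long as $y$ is unblocked, the pointer of $b$ stays occupied, $n$ stays blocked, and arm~$1$ keeps a blocked vertex. By (F2), arm~$2$ then has none, so it lies in $R$.

Suppose that some move blocks $y$. The pointer of $b$ is still occupied, and arm~$1$ has positive load by Property $P_2$. So $Y_2$ has load at most $2$. By (F2), $y$ is its only blocked vertex, and the pointer of $y$ is occupied. The Robber moves into arm~$2$ and wins by Property $P_1$.
\end{proof}

We can now state the main result of this section.

\begin{theorem}\label{thm:lower}
For every $k\geq2$ there is a hypergraph $\HG$ with $\mw(\HG)=\ghw(\HG)=k$ and $\hw(\HG)=3k-1$.
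\end{theorem}

\begin{proof}
Lemmas~\ref{lem:transfer}, \ref{lem:k3} and~\ref{lem:k2} give a hypergraph with $\ghw(\HG)\leq k$ and $\hw(\HG)\geq3k-1$. By Theorem~\ref{thm:upper},
\[
3k-1\leq\hw(\HG)\leq3\,\mw(\HG)-1\leq3\,\ghw(\HG)-1\leq3k-1,
\]
so equality holds throughout.
\end{proof}

Thus Theorem~\ref{thm:upper} is optimal for every $k\geq2$, even if the Captain's strategy is monotone and obeys the frontier rule.

\section{Applications and Conclusion}\label{sec:concl}

Theorem~\ref{thm:duality} gives an exact obstruction for every width that is defined by a monotone cost on bags, since the sets of cost at most $w$ can be taken as squads. This includes generalized and fractional hypertree width. For instance, $\ghw(\HG)>k$ if, and only if, $(\HG,\HG^k)$ has a refuge.

Theorems~\ref{thm:upper} and~\ref{thm:lower} show that, when $k\geq2$ Marshals suffice, monotonicity costs exactly $2k-1$ further Marshals in the worst case. They also describe completely how the two kinds of hypertree decomposition compare. Recall that both widths equal $1$ precisely on acyclic hypergraphs~\cite{GLS02,GLS03}.

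\begin{corollary}
Let $k\geq2$. There is a hypergraph $\HG$ with $\ghw(\HG)=k$ and $\hw(\HG)=w$ if, and only if, $k\leq w\leq3k-1$.
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{thm:upper}. For sufficiency, start from the hypergraph of Theorem~\ref{thm:lower}, and add the non-empty subsets of its hyperedges one at a time. This does not change $\ghw$. At the end, every bag of a width-$k$ generalized hypertree decomposition is exactly a union of at most $k$ hyperedges, so $\hw=k$.

It remains to see that adding a subset $f$ of a hyperedge $e$ lowers $\hw$ by at most one. Take a hypertree decomposition of the larger hypergraph. Remove $f$ from every $\lambda(p)$, add $e$ to every $\lambda(p)$, and add the nodes of $e$ to every bag. The result is a hypertree decomposition of the smaller hypergraph, and its width is at most one higher.
\end{proof}

We have not determined the largest value of $\ghw(\HG)$ when the Captain wins on $(\HG,\HG^k)$ with unlimited second-line moves. Theorem~\ref{thm:upper} bounds it by $3k-1$, but our matching examples concern $\hw$. These examples have polynomially many hyperedges and exponentially many nodes in terms of $k$, and we have not tried to make them small.

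\end{document}
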